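# THE CONTINUOUS-TIME LIMITS OF GARCH PROCESSES

Claude

*Autonomous unpublished manuscript*

The joint weak limits of GARCH price and volatility processes, as the sampling interval tends to zero, are determined. The orders, the coefficients and the innovation law may vary arbitrarily, no moments are assumed, and the volatility need only converge locally in $L^2$. There are exactly two nondegenerate classes. If the price jumps, the limit is a COGARCH process with a general kernel, which is a COGARCH$(p,q)$ kernel when the orders are bounded. If the price is continuous, the volatility solves a Lévy-driven Volterra equation whose kernel has a nonincreasing resolvent of the first kind. This corrects a heuristic classification of Kallsen and Vesenmayer and proves it for all orders. We also consider convergence of the price alone, for a fixed innovation law and bounded kurtosis. The limiting variance is then the total mass of a solution of a linear stochastic equation on a compact abelian group, and the stochastic heat equation occurs.

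**1. Introduction.** A GARCH model makes the conditional variance of a return a linear function of earlier squared returns. It is tied to one sampling frequency, and there are two established answers to the question of what becomes of it in continuous time. Write $G$ for the log price and $V$ for the volatility. Nelson [22] obtained from GARCH$(1,1)$ the diffusion
$$dG_t=\sqrt{V_t}\,dW_t,\qquad dV_t=(\omega_0-\theta V_t)\,dt+cV_t\,dW'_t,\tag{1.1}$$
with independent Brownian motions $W$ and $W'$. Other scalings make $V$ deterministic [10]. The COGARCH$(1,1)$ process of Klüppelberg, Lindner and Maller [17] has instead a single source of noise, a Lévy process $L$ whose jumps move both price and volatility.

Brockwell, Chadraa and Lindner [5] introduced the COGARCH$(p,q)$ processes by analogy with higher-order recursions. In integrated form their equations are $dG_t=\sqrt{V_t}\,dL_t$ and
$$V_t=\alpha_0+\mathbf a'e^{Bt}\mathbf Y_0+\sum_{0<s<t}\mathbf a'e^{B(t-s)}\mathbf e\,V_s(\Delta L_s)^2,\tag{1.2}$$
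where $B$ is a $q\times q$ companion matrix and $\mathbf e=(0,\dots,0,1)'$.

Discrete approximations are known for COGARCH$(1,1)$ [16, 20], for COGARCH$(p,q)$ [13] and for certain delay equations (see [24] and the work of Lorenz and of Dunsmuir, Goldys and Tran described there). These results exhibit a scaling that produces a given limit. The converse problem is to decide which limits are possible. Kallsen and Vesenmayer [16] argued heuristically that Nelson's diffusion and COGARCH are probably the only ones for GARCH$(1,1)$. This has since been quoted as a fact [6], but we know of no rigorous classification, even in that case.

In this paper we solve the converse problem for all orders, including infinite order. Read literally, the list in [16] is incomplete, but the dichotomy behind it is correct. Either the price jumps and the volatility is a linear functional of its past quadratic variation, or the price is continuous and the volatility may have a Lévy noise of its own. The second class contains (1.1), delay equations and rough volatility models.

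The main difficulty is that convergence in law gives no control of moments, so the expected response of the volatility to a shock might be unrelated to the typical response. We show that tightness of the volatility alone forces both the response kernel and the noise to converge along a subsequence.

Several ingredients come from elsewhere. Rescaled resolvents are standard for nearly unstable Hawkes processes [15, 27]. Stability of stochastic Volterra equations in $L^p$ is studied in [1], and nonincreasing resolvents are linked to positivity in [2, 4]. The GARCH recursion has the form of the recursion for partition functions of disordered pinning models, for which convergence theorems with regularly varying weights appear in [8, 12, 26]. Our construction of a compact group follows the idea of Szegedy's limits of functions on groups [25].

The two classes are defined in Section 2, and the classification is stated in Section 3. Section 4 specializes it to bounded orders and to a fixed innovation law. Section 5 treats convergence of the price alone, and Section 6 contains two examples. The proofs are collected in Sections 7–9.

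**2. The limiting equations.** For each $n$ let $(\varepsilon_i)_{i\ge1}$ be i.i.d. real random variables and let $a_j\ge0$ and $w_i\ge0$ be constants. All of these may depend on $n$, which we usually suppress. Define
$$\sigma_i^2=w_i+\sum_{j=1}^{i-1}a_j\sigma_{i-j}^2\varepsilon_{i-j}^2,\qquad G^n_t=\sum_{i\le nt}\sigma_i\varepsilon_i,\qquad V^n_t=\sigma^2_{\lceil nt\rceil}.\tag{2.1}$$
This covers ARCH$(\infty)$ models, and GARCH$(p,q)$ models under the nonnegativity constraints of Nelson and Cao [23]. The intercept and the starting values are absorbed in $w_i$.

Let $D$ be the Skorokhod space on $[0,\infty)$ and let $L^2_{\rm loc}=L^2_{\rm loc}[0,\infty)$. We call $(G,V)$ a *GARCH limit* if $(G^n,V^n)\Rightarrow(G,V)$ in $D\times L^2_{\rm loc}$ for some models (2.1), along some sequence $n\to\infty$. The pair is *nondegenerate* if $V$ is not deterministic and $G$ is not almost surely absolutely continuous.

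Let $Z$ be a Lévy process, $H$ a predictable process with paths in $L^2_{\rm loc}$, and $k\in L^2_{\rm loc}$. We write $k*(H\,dZ)$ for the process $t\mapsto\int_{(0,t)}k(t-s)H_s\,dZ_s$. On $[0,T]$ it is defined as the $L^2[0,T]$-valued integral $\int_0^Tk(\cdot-s)H_s\,dZ_s$. For $f\in L^2_{\rm loc}$, the equation
$$V=f+k*(V\,dZ)\tag{2.2}$$
has a unique predictable solution with paths in $L^2_{\rm loc}$ (Proposition 7.2). Such identities are understood for almost every $t$.

DEFINITION 2.1. The pair $(G,V)$ is of *type I* if $G=\int\sqrt V\,dL$ and
$$V=w+g*(V\,d[L,L]),\tag{2.3}$$
where $L$ is a Lévy process with nonzero Lévy measure and $w,g\in L^2_{\rm loc}$ are nonnegative.

DEFINITION 2.2. Let $\kappa\ge0$ and let $\ell$ be a nonincreasing real function on $(0,\infty)$, integrable at $0$. Call $(\kappa,\ell)$ *admissible* if
$$\kappa k+\ell*k=1\qquad\text{for some }k\in L^2_{\rm loc}.\tag{2.4}$$
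The pair $(G,V)$ is of *type II* if $G=\int\sqrt V\,dL$ and
$$\kappa V_t+\int_0^t\ell(t-s)V_s\,ds=\omega[0,t]+\int_0^tV_s\,dZ_s.\tag{2.5}$$
Here $(\kappa,\ell)$ is admissible, $\omega$ is a locally finite positive measure on $[0,\infty)$, and $(L,Z)$ is a bivariate Lévy process with $L_t=\gamma t+\tau W_t$, $\tau>0$, and $\Delta Z\ge-\kappa$.

Convolution with $k$, or with $\kappa\delta_0+\ell$, shows that (2.5) is equivalent to (2.2) with $f=k*\omega$. Nonnegativity of $V$ will follow from the proof of Theorem 3.1. Adding a constant $\theta$ to $\ell$ and $\theta t$ to $Z_t$ leaves (2.5) unchanged. It also preserves admissibility, the new kernel being the solution of $\tilde k=k-\theta k*\tilde k$.

Equation (1.1) corresponds to $\kappa=1$ and constant $\ell$. The choice $\kappa=0$, $\ell(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $1/2<\alpha<1$ gives the rough kernel $k(t)=t^{\alpha-1}/\Gamma(\alpha)$.

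Throughout, $T$ is a positive integer, $\|\cdot\|_T$ is the norm of $L^2[0,T]$, and functions vanish on the negative half-line. The symbol $*$ also denotes convolution of sequences and of measures.

**3. Classification of the limits.** The following is our main result.

THEOREM 3.1. *A nondegenerate pair $(G,V)$ is a GARCH limit if and only if it has the law of a pair of type I or of type II.*

It rests on a convergence criterion. Given constants $m\ge0$ and $b>0$, depending on $n$, define the sequence $u$ by $u=a+m\,a*u$, and put
$$k^n(t)=b\,u_{\lceil nt\rceil},\qquad f^n(t)=(w+m\,u*w)_{\lceil nt\rceil},$$
$$L^n_t=\sum_{i\le nt}\varepsilon_i,\qquad Z^n_t=\sum_{i\le nt}\frac{\varepsilon_i^2-m}{b}.$$
Writing $\varepsilon_i^2=m+(\varepsilon_i^2-m)$ in (2.1) and solving the deterministic part gives the exact identity
$$V^n=f^n+k^n*(V^n\,dZ^n).\tag{3.1}$$

THEOREM 3.2. (a) *Suppose that, for some choice of $m$ and $b$,*
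$$f^n\to f\ \text{ and }\ k^n\to k\ \text{ in }L^2_{\rm loc},\qquad (L^n,Z^n)\Rightarrow(L,Z).\tag{3.2}$$
*Then $(G^n,V^n)\Rightarrow(G,V)$, where $V$ solves (2.2) and $G=\int\sqrt V\,dL$.*

(b) *Conversely, if $(G^n,V^n)$ has a nondegenerate limit, then $m$ and $b$ can be chosen so that every subsequence has a further subsequence satisfying (3.2).*

REMARK 3.3. (a) Skorokhod convergence of $V^n$ implies convergence in $L^2_{\rm loc}$, so the necessity statements apply to it. Limits whose volatility is not a locally square integrable function, such as the critical random measure of [26], are not covered.

(b) Suppose that $(w_i)$ is random and independent of the innovations, as for a stationary GARCH process. Then every limit is a mixture of degenerate laws and laws of types I and II. Indeed, the conditional laws of $(G^n,V^n)$ given $w$ are random probability measures with tight means. They therefore converge in law along a subsequence, and by Skorokhod's representation almost every value of their limit is the law of a GARCH limit.

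**4. Bounded orders and fixed innovations.** The next theorem shows that the kernels of [5] are forced on any limit of models of bounded order. It also shows that $q\ge2$ requires negative GARCH coefficients or unbounded orders.

THEOREM 4.1. *Suppose that $(G^n,V^n)$ has a nondegenerate limit and that $\sum_ja_jx^j=\alpha(x)/(1-\beta(x))$, where $\alpha$ and $\beta$ are polynomials vanishing at $0$, of degree at most a fixed $r$.*

(a) *The kernel $g$ or $k$ of the limit can be taken to be $\mathbf a'e^{Bt}\mathbf e$, with $B$ a companion matrix of size $q\le r$. A limit of type I solves an equation (1.2), with a deterministic function in place of $\alpha_0+\mathbf a'e^{Bt}\mathbf Y_0$. Conversely, (1.2) is a limit of GARCH$(q,q)$ models whenever $L$ has no Gaussian part, $\mathbf Y_0$ is deterministic, and $\mathbf a'e^{Bt}\mathbf e$ and $\alpha_0+\mathbf a'e^{Bt}\mathbf Y_0$ are nonnegative.*

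(b) *If $\alpha$ and $\beta$ have nonnegative coefficients, one can take $q=1$.*

(c) *The nondegenerate limits of GARCH$(1,1)$ models with nonnegative coefficients are exactly the nondegenerate solutions of*
$$dG_t=\sqrt{V_{t-}}\,dL_t,\qquad dV_t=(\omega_0-\theta V_t)\,dt+V_{t-}\,dU_t,\tag{4.1}$$
*with constants $V_0,\omega_0\ge0$ and $\theta\in\mathbb R$. Here either $L$ is a Lévy process and $U=c[L,L]$ with $c>0$, or $(L,U)$ is a Lévy process with $L$ continuous and $\Delta U\ge-1$.*

Nelson kept the law of the standardized innovations fixed. In that setting the answer for arbitrary orders is as follows.

THEOREM 4.2. *Let $\varepsilon_i=z_i/\sqrt n$, where the law of $z_i$ is fixed, $Ez_i=0$, $Ez_i^2=1$ and $s^2:=\operatorname{var}(z_i^2)\in(0,\infty)$. The nondegenerate limits are exactly the nondegenerate pairs of type II in which $L$ and $Z$ are standard Brownian motions with correlation $Ez_1^3/s$.*

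**5. Limits of the price alone.** The price may converge while the volatility oscillates rapidly. The oscillations can then leave a trace in the limit, in the form of a hidden space variable.

THEOREM 5.1. *Let the innovations be as in Theorem 4.2, with $Ez_1^3=0$. Suppose that $E\sigma_i^2=1$ for all $i$ and that $\sup_n\max_{i\le n}E\sigma_i^4<\infty$. Then $(G^n)$ is tight, and every limit point has the form*
$$dG_t=\Big(\int_{\mathbb H}V(t,x)\,dx\Big)^{1/2}dW_t,$$
$$V(t,x)=1+\int_0^t\!\!\int_{\mathbb H}k(t-t',x-y)V(t',y)\,\mathcal W(dt',dy).\tag{5.1}$$
*Here $\mathbb H$ is a compact metrizable abelian group with Haar probability $dx$, and $\mathcal W$ is a space–time white noise independent of the Brownian motion $W$. The kernel $k$ belongs to $L^2([0,T]\times\mathbb H)$ for every $T$. It is either zero or the potential density of a possibly killed Lévy process in $[0,\infty)\times\mathbb H$.*

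We do not determine which pairs $(\mathbb H,k)$ occur. Example 6.2 shows that infinite groups do.

**6. Two examples.**

EXAMPLE 6.1. Let $\varepsilon_i=z_i/\sqrt n$, where $z_i$ has the standardized Student law with $\nu\in(2,4)$ degrees of freedom, and let
$$\sigma_{i+1}^2=\omega_0/n+\big(n^{-2/\nu}z_i^2+1-n^{-2/\nu}-\theta/n\big)\sigma_i^2,\qquad\sigma_1^2=1.$$
The sums $n^{-2/\nu}\sum_{i\le nt}(z_i^2-1)$ converge to a spectrally positive $\nu/2$-stable process $U$, independent of the Brownian limit of $L^n$. The recursion is an Euler scheme for (4.1), so it converges even in the Skorokhod topology [18]. The price is continuous and the volatility jumps. This GARCH$(1,1)$ limit is therefore neither (1.1) nor a COGARCH process.

EXAMPLE 6.2. In the setting of Section 5, take $n=N^4$, $a_j=n/(2N+1)$ for $|j-N^2|\le N$, and $a_j=0$ otherwise. If a day consists of $N^2$ observations, the volatility is an average of the squared returns observed at about the same time on the previous day. We show in Section 9 that $G^n$ converges, with $\mathbb H=\mathbb R/\mathbb Z$ representing the time of day, and that (5.1) becomes
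$$\partial_tV=\tfrac16\,\partial_x^2V+sV\dot{\mathcal W},\qquad V(0,\cdot)=1.$$
This is the stochastic heat equation, whose logarithm is the Cole–Hopf solution of the KPZ equation. It arises similarly for directed polymers [3].

**7. Proofs for Sections 2 and 3.** A *random walk* is a process $Z^n_t=\sum_{i\le nt}\zeta_i$ with identically distributed steps, where $\zeta_i$ is $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$. An *integrand* is a process $H^n_t=H_{\lceil nt\rceil}$ with $H_i$ measurable with respect to $\mathcal F_{i-1}$.

We use two classical facts ([14], Chapter VII). If $Z_1^n$ converges in law, then $Z^n$ converges in $D$ to a Lévy process; this also holds for vectors. If $(Z_1^n)$ is tight, then $\limsup_nnP(|\zeta_1|>R)\to0$ as $R\to\infty$, and the first two moments of $\zeta_1\mathbf 1_{\{|\zeta_1|\le R\}}$ are $O(1/n)$.

In the tight case we may therefore delete the steps before time $T$ that exceed $R$ in modulus, at the cost of an event of small probability. After this deletion, the decomposition into martingale and drift gives
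$$E\sup_{t\le T}\Big|\int_0^tH^ndZ^n\Big|^2\le CE\|H^n\|_T^2,\qquad E\|k*(H^ndZ^n)\|_T^2\le C\|k\|_T^2\,E\|H^n\|_T^2.\tag{7.1}$$
The same estimates hold for a Lévy process. Stopping $H^n$ just before its norm exceeds a given level yields the following principle, which needs no deletion.

(P) *If $\|H^n\|_T$ is bounded in probability, or tends to zero in probability, then the same is true of $\sup_{t\le T}|\int_0^tH^ndZ^n|$ and of $\|k^n*(H^ndZ^n)\|_T/\|k^n\|_T$, for any kernels $k^n$.*

LEMMA 7.1. *If $(H^n,Z^n)\Rightarrow(H,Z)$ in $L^2_{\rm loc}\times D$ and $k^n\to k$ in $L^2_{\rm loc}$, then $\int H^ndZ^n\Rightarrow\int H\,dZ$ in $D$ and $k^n*(H^ndZ^n)\Rightarrow k*(H\,dZ)$ in $L^2_{\rm loc}$. The convergence is joint with $(H^n,Z^n)$ and with any other jointly convergent variables.*

PROOF. Independence of the future increments of $Z^n$ from the past of $(H^n,Z^n)$ passes to the limit, so the integrals are defined. Let $P_hH$ equal, on $(jh,(j+1)h]$, the average of $H$ over $((j-1)h,jh]$. For $H^n$, round the endpoints to the grid. The integrals of $P_hH^n$ converge by the continuous mapping theorem. As $h\to0$, $P_h$ tends to the identity uniformly on compact subsets of $L^2[0,T]$. Tightness and (P) give the first assertion.

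For $\varphi\in C_c^\infty(0,\infty)$ we have $\varphi*(H\,dZ)=\varphi'*\int H\,dZ$, which is a continuous function of the integral. Approximating $k$ by such $\varphi$ and using (P) gives the second assertion. □

PROPOSITION 7.2. *Equation (2.2) has a unique solution $V$. Let $Z^n\Rightarrow Z$ be random walks, and let $f^n\to f$ and $k^n\to k$ in $L^2_{\rm loc}$ be real step functions on the grid. Then the solutions of (3.1) converge in law to $V$, jointly with $Z^n$.*

PROOF. Delete the jumps exceeding $R$ in modulus, and apply (7.1) to $e^{-pt}k(t)$ and $e^{-pt}H_t$. For large $p$, the map $H\mapsto f+k*(H\,dZ)$ is a contraction for the norm $(E\|e^{-pt}H_t\|_T^2)^{1/2}$. Applied to the difference of two solutions, stopped when its norm reaches $1$, the same estimate proves uniqueness up to the first deleted jump. Letting $R,T\to\infty$ gives existence and uniqueness.

Since $(k^n)$ is relatively compact, $p$ can be chosen independently of $n$. The Picard iterates thus approximate $V^n$ in probability, uniformly in $n$. Each iterate converges by Lemma 7.1. □

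PROOF OF THEOREM 3.2. Part (a) follows from Proposition 7.2 and Lemma 7.1, because $\varphi\mapsto|\varphi|^{1/2}$ is continuous on $L^2_{\rm loc}$. We prove (b) in six steps, always for $n$ large.

*Step 1: normalization.* Choose an integer $T_0$ such that the restriction of $V$ to $[0,T_0]$ is not deterministic, and let $\pi_0<1$ be the largest point mass of its law. Choose $c,\delta\in(0,1)$ with
$$E\operatorname{Leb}\{t\le T_0:V_t>c\}>2c,\qquad\delta T_0<1-\pi_0,\qquad\delta T_0^2<c.$$
Put $\eta_i=\varepsilon_i^2$ and let $\mu$ be a median of $\eta_1$. Then $nP(\eta_1\ne\mu)>\delta$. Otherwise, along a subsequence, $V^n$ would equal a deterministic function on $[0,T_0]$ with probability at least $1-\delta T_0>\pi_0$, and by tightness so would $V$. Hence there is $b>0$ with
$$nE\min\{1,(\eta_1-\mu)^2/b^2\}=\delta.$$

Let $\bar\eta_i\ge0$ be the point of $[\mu-b,\mu+b]$ nearest to $\eta_i$. Put $m=E\bar\eta_1$ and $\bar\zeta_i=(\bar\eta_i-m)/b$. A mean and a median differ by at most one standard deviation, so
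$$E\bar\zeta_i=0,\qquad|\bar\zeta_i|\le2,\qquad\delta/2\le nE\bar\zeta_i^2\le\delta.$$
Let $\bar Z^n$ be the walk with steps $\bar\zeta_i$, and define $\bar\sigma_i^2$ and $\bar V^n$ by (2.1) with $\bar\eta_i$ in place of $\eta_i$. Then $\bar V^n=f^n+k^n*(\bar V^nd\bar Z^n)$.

Let $I=\{i:\bar\eta_i\ne\eta_i\}$, so that $\pi:=P(i\in I)\le\delta/n$. Let $\Omega_i$ be the event that $\sigma_i^2>c$ and no index smaller than $i$ lies in $I$. On $\Omega_i$ we have $\bar\sigma_i=\sigma_i$. The functional $\operatorname{Leb}\{t\le T_0:\varphi(t)>c\}$ is lower semicontinuous in $\varphi$, so
$$\frac1n\sum_{i\le nT_0}P(\Omega_i)\ge c.\tag{7.2}$$
The variables $\Xi_n=\sum_{i\le nT_0}\mathbf 1_{\Omega_i}\bar\zeta_i^2$ have mean at least $c\delta/2$ and bounded second moments. By the Paley–Zygmund inequality there is $c_1>0$ such that
$$P(\Xi_n\ge c_1)\ge c_1.\tag{7.3}$$

*Step 2: $(\bar V^n)$ is tight in $L^2[0,T]$.* Let $\eta_i'$ be further independent variables with the law of $\eta_1$ given $1\notin I$. For $J\subset\{1,\dots,nT\}$, let $V^{n,J}$ be the volatility obtained by replacing $\eta_i$ with $\eta_i'$ for $i\in J$.

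If $i\in I$, then $\bar\eta_i$ lies between $\eta_i$ and $\eta_i'$. The volatility is affine in each $\eta_i$ separately. Hence, on $[0,T]$, $\bar V^n$ is a convex combination of the $V^{n,J}$ with $J\subset I$.

Given $J\subset I$, the process $V^{n,J}$ has the law of $V^n$ given $J\cap I=\varnothing$. For a compact set $\mathcal K\subset L^2[0,T]$ it follows that
$$P(\bar V^n\notin\overline{\operatorname{conv}}\,\mathcal K)\le\sum_J\Big(\frac{\pi}{1-\pi}\Big)^{|J|}P(V^n\notin\mathcal K)=(1-\pi)^{-nT}P(V^n\notin\mathcal K).$$
The factor $(1-\pi)^{-nT}$ is bounded, and the closed convex hull of $\mathcal K$ is compact.

*Step 3: the kernels do not concentrate.* We claim that no subsequence admits grid points $r=r_n\ge0$ and $h=h_n>0$, with $r$ bounded and $h\to0$, such that
$$\Lambda:=\|k^n\mathbf 1_{(r,r+h]}\|_{L^2}\ \text{ is bounded away from }0\quad\text{and}\quad\|k^n\mathbf 1_{(0,r]}\|_{L^2}/\Lambda\to0.\tag{7.4}$$
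Suppose otherwise. Work in $L^2[0,T]$ with $T\ge T_0+r+h$, and put
$$\psi=\Lambda^{-1}k^n\mathbf 1_{(r,r+h]},\qquad\psi_l=\psi(\cdot-l/n),\qquad Y=\sum_{l\le nT_0}\bar\zeta_l\psi_l.$$
Each point lies in at most $nh$ of the intervals carrying the $\psi_l$, so
$$\frac1n\sum_l\langle\varphi,\psi_l\rangle^2\le h\|\varphi\|_T^2.\tag{7.5}$$
Thus $E\|Y\|_T^2$ is bounded and $E\langle\varphi,Y\rangle^2\to0$ for each fixed $\varphi$. By Step 2, $\langle\bar V^n,Y\rangle\to0$ in probability.

Split the kernel at $r$ and $r+h$ to write
$$\bar V^n=X'+\Lambda\,\psi*(\bar V^nd\bar Z^n)+X'',$$
where $X'$ comes from the lags in $(0,r]$, and $X''$ consists of $f^n$ and the lags exceeding $r+h$. By (P) and (7.4), $\|X'\|_T/\Lambda\to0$ in probability. The displayed identity then shows that $\|X''\|_T/\Lambda$ is bounded in probability.

The variable $\langle X'',\psi_l\rangle$ is $\mathcal F_{l-1}$-measurable. Therefore $\langle X'',Y\rangle/\Lambda$ is an integral with respect to $\bar Z^n$, and it tends to zero by (7.5) and (P). We conclude that
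$$\langle\psi*(\bar V^nd\bar Z^n),Y\rangle\to0\quad\text{in probability}.\tag{7.6}$$

By Step 2 and (P), replacing $\bar V^n$ with $\bar V^n\wedge K$ in (7.6) causes an error which tends to zero in probability as $K\to\infty$, uniformly in $n$. After this replacement the inner product is
$$\sum_{i\le nT}\ \sum_{l\le nT_0}(\bar\sigma_i^2\wedge K)\,\bar\zeta_i\bar\zeta_l\,\langle\psi_i,\psi_l\rangle.$$
Here $|\langle\psi_i,\psi_l\rangle|\le\mathbf 1_{\{|i-l|<nh\}}$. The sums over $i<l$ and over $i>l$ are martingales in the larger index, each with variance at most $TK^2h\to0$. For $K\ge c$ the diagonal sum is at least $c\,\Xi_n$. So (7.3) contradicts (7.6), and the claim is proved.

Taking $r=0$ in the claim gives
$$\lim_{h\to0}\limsup_n\|k^n\mathbf 1_{(0,h]}\|_{L^2}=0.\tag{7.7}$$
Let $r^*>0$ be the supremum of those $t$ for which $(k^n)$ is bounded in $L^2[0,t]$. If $r^*$ were finite, we could choose $n_j\to\infty$ such that the norm of $k^{n_j}$ on $[0,r^*+1/j]$ exceeds both $j$ and $j$ times its norm on $[0,r^*-1/j]$. Rounding these endpoints outward would give (7.4). Hence $(k^n)$ is bounded in every $L^2[0,T]$.

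*Step 4: compactness of $f^n$ and $k^n$.* By (P), the deterministic functions $f^n=\bar V^n-k^n*(\bar V^nd\bar Z^n)$ are bounded in $L^2[0,T]$. By (7.7), $\limsup_n\|e^{-pt}k^n\|_T\to0$ as $p\to\infty$. For each $n$ the process $\bar V^n$ is bounded on $[0,T]$, so the weighted form of (7.1) gives
$$\sup_nE\|\bar V^n\|_T^2<\infty.$$

Put $\Delta_h\varphi=\varphi-\varphi(\cdot-h)$. Tightness and uniform integrability imply that $\sup_nE\|\Delta_h\bar V^n\|_T^{3/2}\to0$ as $h\to0$. Since $f^n=E\bar V^n$, also $\sup_n\|\Delta_hf^n\|_T\to0$.

Burkholder's inequality [7] states that $E(\sum\|d_i\|^2)^{3/4}\le CE\|\sum d_i\|^{3/2}$ for martingale differences in a Hilbert space. With $d_i=\bar\sigma_i^2\bar\zeta_i(\Delta_hk^n)(\cdot-i/n)$ and $T>T_0$, it yields
$$c^{3/2}\,\|\Delta_hk^n\|_{T-T_0}^{3/2}\,E\,\Xi_n^{3/4}\le CE\|\Delta_h(\bar V^n-f^n)\|_T^{3/2}.$$
By (7.3) and the Kolmogorov–Riesz criterion, $(f^n)$ and $(k^n)$ are relatively compact in $L^2_{\rm loc}$. Pass to a subsequence with $f^n\to f$ and $k^n\to k$.

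We have $k\ne0$. Otherwise $\bar V^n\to f$, and $V=f$ on $[0,T_0]$ with probability at least $1-\delta T_0>\pi_0$.

*Step 5: $(Z_1^n)$ is tight.* Put $\hat\zeta_i=(\eta_i-\bar\eta_i)/b$ and choose $T$ with $\|k\|_{T-T_0}>0$. By (3.1) and (P),
$$\sum_{i\in I}\sigma_i^2\hat\zeta_i\,k^n(\cdot-i/n)=V^n-f^n-k^n*(V^nd\bar Z^n)$$
is bounded in probability in $L^2[0,T]$.

For $i\le nT_0$ consider the disjoint events on which $\Omega_i$ occurs, $|\hat\zeta_i|>R$, and $I\cap[1,nT]=\{i\}$. On each of them the norm of the last display is at least $cR\|k^n\|_{T-T_0}$. By (7.2), their total probability is at least $c(1-\pi)^{nT}nP(|\hat\zeta_1|>R)$. Hence $\limsup_nnP(|\hat\zeta_1|>R)\to0$ as $R\to\infty$. Since $n\pi\le\delta$, the sums $Z_1^n=\bar Z_1^n+\sum_{i\le n}\hat\zeta_i$ are tight.

*Step 6: $(L_1^n)$ is tight.* Let $x=nP(|\varepsilon_1|>R)$. The number of $i\le nT_0$ with $\sigma_i^2>c$ and $|\varepsilon_i|>R$ has mean at least $cx$ and second moment at most $xT_0+x^2T_0^2$. So $G^n$ has a jump of modulus exceeding $R\sqrt c$ in $[0,T_0]$ with probability at least $c^2x/(T_0+xT_0^2)$. Tightness of $G^n$ forces $\limsup_nx\to0$ as $R\to\infty$.

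Fix a large $R$, put $\varepsilon_i'=\varepsilon_i\mathbf 1_{\{|\varepsilon_i|\le R\}}$, and let $b'=n|E\varepsilon_1'|+(n\operatorname{var}\varepsilon_1')^{1/2}$. The sums $\sum_{i\le n}(\varepsilon_i-\varepsilon_i')$ are tight, so it suffices to bound $b'$. If $b'\to\infty$, then along a subsequence $L^n/b'$ converges, jointly with $V^n$, to $L'_t=\gamma't+\tau'W_t$ with $|\gamma'|+\tau'=1$. By Lemma 7.1, $G^n/b'\Rightarrow\int\sqrt V\,dL'$, which is not identically zero. This contradicts the tightness of $G^n$.

Thus $(L_1^n,Z_1^n)$ is tight, and (3.2) holds along a further subsequence. □

For the construction of limits of type II we need suitable innovations.

LEMMA 7.3. *Let $(L,Z)$ and $\kappa$ be as in Definition 2.2, and let $\kappa_n\ge\kappa$ satisfy $\sqrt n\,\kappa_n\to\infty$. There are i.i.d. pairs $(\varepsilon_i,\zeta_i)$ with $\varepsilon_i^2=(\tau^2/n)(1+\zeta_i/\kappa_n)$ whose random walk converges to $(L,Z)$.*

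PROOF. By a diagonal argument we may assume that $Z$ is the sum of $c't+c''W'_t$ and a compound Poisson process of rate $\lambda$, with bounded jumps not smaller than $-\kappa$. Let $S,S'$ be symmetric random signs with the same correlation as $W,W'$.

With probability $\lambda/n$, draw $\zeta$ from the jump law. Otherwise put $\zeta=c'/n+c''S'/\sqrt n$. Then $\zeta\ge-\kappa_n$ for large $n$, and we put $\varepsilon=S\tau n^{-1/2}(1+\zeta/\kappa_n)^{1/2}$.

Since $\sqrt n\,E\varepsilon\to0$, we can arrange $nE\varepsilon=\gamma$ by replacing $S$ with a fixed sign on an independent event of probability $o(1)$. Now $\varepsilon\to0$ uniformly, and off the jump event $\sqrt n\,|\varepsilon|\to\tau$ uniformly. The Lindeberg and Poisson limit theorems give the assertion. □

PROOF OF THEOREM 3.1. *Necessity.* We pass to subsequences freely and assume (3.2). The process $Z$ is not deterministic, because $V$ is not. By Lemma 7.1 and integration by parts, $[L^n,L^n]\Rightarrow[L,L]$, jointly with $(L^n,Z^n)$. Moreover,
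$$[L^n,L^n]_t=bZ_t^n+m\lfloor nt\rfloor.$$
Since $Z_1$ is not constant, $b$ and then $nm$ are bounded. Let $b\to b_0$ and $nm\to m_0$, so that $[L,L]_t=b_0Z_t+m_0t$.

Suppose first that $b_0>0$. Then $L$ has jumps. Put $g^n(t)=a_{\lceil nt\rceil}$ and $w^n(t)=w_{\lceil nt\rceil}$. The definitions of $u$ and $f^n$ say that these functions solve equations of the form (3.1), with kernel $k^n/b$, deterministic walk $-m\lfloor nt\rfloor$, and inputs $k^n/b$ and $f^n$, respectively. By Proposition 7.2 they converge in $L^2_{\rm loc}$, to nonnegative functions $g$ and $w$. Theorem 3.2(a), now with $m=0$ and $b=1$, gives (2.3).

Suppose next that $b_0=0$. Then $L_t=\gamma t+\tau W_t$ with $\tau^2=m_0$, and $\tau>0$ by nondegeneracy. Hence $\lambda_n:=nm/b\to\infty$. Define
$$A^n=\sum_jma_j\delta_{j/n},\qquad U^n=\lambda_n^{-1}\sum_{l\ge0}(A^n)^{*l},\qquad\ell^n(t)=\lambda_n(1-A^n[0,t]).$$
Then $U^n=\lambda_n^{-1}\delta_0+n^{-1}\sum_jbu_j\delta_{j/n}$ converges vaguely to $k(t)\,dt\ne0$. The function $\ell^n$ is nonincreasing. With $\Pi^n(dt)=\lambda_nt\,A^n(dt)$ we have
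$$U^n*\ell^n=1,\qquad t\,U^n(dt)=(U^n*U^n*\Pi^n)(dt).\tag{7.8}$$

The second identity gives $\Pi^n[0,T]\,U^n[0,T]^2\le3T\,U^n[0,3T]$. For large $T$ this bounds
$$\int_0^T(\ell^n(t)-\ell^n(T))\,dt=\Pi^n[0,T].$$
Integrating the first identity of (7.8) over $[0,T]$ then bounds $|\ell^n(T)|$. By Helly's theorem, $\ell^n(t)\,dt\to\kappa\delta_0+\ell(t)\,dt$ vaguely on $[0,\infty)$, with $\kappa\ge0$ and $\ell$ nonincreasing and integrable at $0$. Passing to the limit in (7.8) gives (2.4).

Since $\ell^n=\lambda_n$ on $[0,1/n)$, we have $\int_0^t\ell^n\ge m/b-Ct$ for $1/n\le t\le1$. Thus $\limsup m/b\le\kappa$. The steps of $Z^n$ are at least $-m/b$, so $\Delta Z\ge-\kappa$.

Finally, $f^n(t)\,dt=U^n*\omega^n$ with $\omega^n(dt)=\lambda_nw^n(t)\,dt$. As $\omega^n[0,T]\,U^n[0,T]\le\int_0^{2T}f^n$, the measures $\omega^n$ have a vague limit $\omega$, and $f=k*\omega$. The limit is of type II.

*Sufficiency.* For type I, let $\varepsilon_i$ be the increments of $L$, let $a_j$ and $w_i$ be the averages of $g$ and $w$ over the grid cells, and apply Theorem 3.2(a) with $m=0$ and $b=1$.

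For type II it suffices, by a diagonal argument, to obtain convergence on $[0,T-1]$ for each $T\ge2$. Theorem 3.2(a) applies on a finite interval, since the equations are causal. Add a constant $\theta$ to $\ell$, and $\theta t$ to $Z_t$, so that $\ell(T)=1$. Then redefine $\ell=1$ on $[T,\infty)$, which does not affect $V$ on $[0,T]$. Now
$$\Phi(p)=p\Big(\kappa+\int_0^\infty e^{-pt}\ell(t)\,dt\Big)$$
is the Laplace exponent of a subordinator killed at rate $1$. Its potential measure $U$ is a probability measure with Laplace transform $1/\Phi$. On $[0,T]$ it has the square integrable density $k$ given by (2.4).

We discretize by convolution quadrature [19]. Put
$$k_j=n\int e^{-nt}\frac{(nt)^j}{j!}\,U(dt),\qquad\text{so that}\qquad\sum_{j\ge0}k_jx^j=\frac n{\Phi(n(1-x))}.$$
By Jensen's inequality, the map from a density to the step function $k_{\lfloor nt\rfloor}$ is an $L^2$ contraction. It tends to the identity on continuous functions of compact support. The mass of $U$ beyond $T$ contributes exponentially little for $j\le n(T-1)+1$. Hence $k_{\lfloor nt\rfloor}$ and $k_{\lceil nt\rceil}$ tend to $k$ in $L^2[0,T-1]$.

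Put $\kappa_n=\Phi(n)/n=1/k_0$. Then $\kappa_n\ge\kappa$. By the Cauchy–Schwarz inequality $1/\Phi(n)=o(n^{-1/2})$, so $\sqrt n\,\kappa_n\to\infty$. Since $\Phi'$ is completely monotone,
$$\Phi(n(1-x))=\Phi(n)(1-A(x)),\qquad A(x)=\sum_{j\ge1}A_jx^j,\quad A_j\ge0.$$
Take the innovations of Lemma 7.3 and set
$$m=\tau^2/n,\qquad b=m/\kappa_n,\qquad a_j=A_j/m,\qquad w_i=k_0\,\omega_i,$$
where $\omega_i=\omega[(i-1)/n,i/n)$. Comparing generating functions gives $bu_j=k_j$, and $(w+m\,u*w)_i=\sum_{0\le j<i}k_j\omega_{i-j}$. Thus $k^n\to k$ and $f^n\to k*\omega$ in $L^2[0,T-1]$, and Theorem 3.2(a) applies. In particular, $V\ge0$. □

**8. Proofs for Section 4.**

PROOF OF THEOREM 4.1. (a) The generating function of $u$ is $\alpha/(1-\beta-m\alpha)$. So $a$ and $u$ satisfy linear recurrences of order $r$, and the left translates of $g^n$, or of $k^n$, by grid points span a space of dimension at most $r$. Gram determinants pass to the limit, so the same is true of all left translates of the limiting kernel. The translation semigroup acts continuously on this finite-dimensional space. The kernel therefore solves a linear differential equation with constant coefficients of order $q\le r$, and has the stated form.

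In type I, let $\tau^2t$ be the continuous part of $[L,L]$. Solving for this part of (2.3) replaces $B$ by the companion matrix $B+\tau^2\mathbf e\mathbf a'$ and changes the deterministic input. This gives (1.2).

For the converse, use the increments of $L$, with $a_j=\mathbf a'e^{Bj/n}\mathbf e$ and $w_i=\alpha_0+\mathbf a'e^{Bi/n}\mathbf Y_0$. Theorem 3.2(a) gives convergence. Applying the lag polynomial $\det(I-xe^{B/n})$ to (2.1) gives a GARCH$(q,q)$ recursion for $i>q$.

(b) For $j>r$ we have $u_j=\sum_{l\le r}c_lu_{j-l}$, with $c_l=\beta_l+m\alpha_l\ge0$. For $\varphi\in C_c^\infty(0,\infty)$ and large $n$ this gives
$$\int k^n\varphi=\sum_lc_l\int k^n(t)\varphi(t+l/n)\,dt.$$
Choosing $\varphi$ with $\int k\varphi\ne0$ shows that $\sum c_l=1+O(1/n)$. Hence $\sum lc_l$ is bounded above and away from zero. Multiplying by $n$ and passing to a subsequence gives $\int k\varphi'=\theta\int k\varphi$ for all $\varphi$ and some $\theta$. So $k$ is an exponential, and in type I so is $g$.

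(c) Put $\phi=\beta_1+m\alpha_1$. Then $u_j=\alpha_1\phi^{j-1}$, and $f^n$ takes the values $\sigma_1^2\phi^{i-1}+\alpha_0\sum_{l=0}^{i-2}\phi^l$. By (b), $k(t)=ce^{-\theta t}$ with $c>0$, so $\phi^n\to e^{-\theta}$ and $b\alpha_1\to c$. Both terms of $f^n$ are nonnegative, so $\sigma_1^2$ and $n\alpha_0$ are bounded.

This gives (4.1) with $U=cZ$. Here $\Delta U\ge-1$, because $m\alpha_1\le\phi\to1$. In type I, $U$ is a positive multiple of $[L,L]$ up to a drift, which we absorb in $\theta$.

Conversely, take $\sigma_1^2=V_0$ and $\alpha_0=\omega_0/n$. If $U=c[L,L]$, use the increments of $L$ with $\alpha_1=c$ and $\beta_1=1-\theta/n$. Otherwise use Lemma 7.3 with $Z_t=U_t-\theta t$ and $\kappa_n=\kappa=1$, and take $\alpha_1=n/\tau^2$ and $\beta_1=0$. Theorem 3.2(a) applies in both cases. □

PROOF OF THEOREM 4.2. By Donsker's theorem and convergence of types, in (3.2) we have $L=W$ and $Z_t=cW_t'+c't$, with $c>0$ and the stated correlation. The limit is therefore of type II. Absorb $c'$ in $\ell$ and divide (2.5) by $c$.

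For the converse, keep $\theta$, $k_j$, $\kappa_n$ and $A(x)$ from the sufficiency part of Theorem 3.1. Put $b=s/\sqrt n$ and $m=(1-\theta b)/n$, so that $Z^n$ converges to $W'_t+\theta t$. Then $\vartheta:=m/(b\kappa_n)\to0$, and
$$\sum_jma_jx^j=\frac{\vartheta A(x)}{1-(1-\vartheta)A(x)}$$
defines nonnegative weights with $bu_j=k_j$.

Let $\omega_i'$ be the cell masses of the convolution of $\omega$ with the uniform law on $[0,n^{-1/2}]$, and put $w_i=(b/m)\omega_i'$. Then $\|w^n\|_T^2=O(\sum_{i\le nT}\omega_i'^2)\to0$, while $m\,u*w$ has entries $\sum_{j\ge1}k_j\omega'_{i-j}$. Thus $f^n\to k*\omega$, and we conclude as before. □

**9. Proofs for Sections 5 and 6.**

PROOF OF THEOREM 5.1. *Step 1: moments.* Put $A_j=a_j/n$. The condition $E\sigma_i^2=1$ gives $w_i=1-\sum_{j<i}A_j$, so $\sum A_j\le1$. Let $(r_j)_{j\ge0}$ be the renewal sequence of $(A_j)$. With $m=1/n$ and $b=s/\sqrt n$, equation (3.1) reads
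$$V^n=1+k^n*dM^n,\qquad k^n(t)=s\sqrt n\,r_{\lceil nt\rceil},\qquad M^n_t=n^{-1/2}\sum_{i\le nt}\sigma_i^2\xi_i,\tag{9.1}$$
where $\xi_i=(z_i^2-1)/s$.

Put $v_j=s^2r_j^2$ for $j\ge1$. Then $E\sigma_n^4=\sum_{l\ge0}\sum_{j<n}v_j^{*l}\le C_0$. For an integer $R\ge2C_0$, the sum $x=\sum_{j\le(n-1)/R}v_j$ satisfies $x+\dots+x^R\le C_0$, so $x\le2^{-1/R}$. Conditioning on the first renewal in a block shows that
$$\sum_{j=i}^{i+l}r_j^2\le\sum_{j=0}^lr_j^2.\tag{9.2}$$
Consequently $e^{-pt}k^n$ is bounded in $L^2[0,\infty)$ for each $p>0$, and $\sum_jv_je^{-p_0j/n}\le c<1$ for some constants $p_0$ and $c$.

Iterating (9.1) expands $\sigma_i^2$ into orthogonal multilinear forms in the $\xi_j$. The form of degree $l$ has second moment at most $c^le^{p_0i/n}$. In a form of fixed degree, replacing the $\xi_j$ by centered truncations causes a uniformly small relative error in $L^2$. The $L^4$ norm of the resulting form is bounded by a constant times its $L^2$ norm, by hypercontractivity [21]. It follows that
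$$\{e^{-p_0i/n}\sigma_i^4:i,n\ge1\}\quad\text{is uniformly integrable}.\tag{9.3}$$

So $G^n$ is tight with continuous limit points. Fix a convergent subsequence, and take limits along a free ultrafilter on it.

*Step 2: the group.* For $p\ge0$ and an angle $\theta$, define
$$e_{p,\theta}(t)=e^{(-p/n+\mathrm i\theta)\lceil nt\rceil},\qquad\Psi_n(p,\theta)=\frac{\sqrt n}s\Big(1-\sum_jA_je^{(-p/n+\mathrm i\theta)j}\Big).$$
For $p>0$ we have $1/\Psi_n(p,\theta)=s/\sqrt n+\int e_{p,\theta}k^n$. For $|x|,|y|\le1$ we have $1-xy=(1-x)+(1-y)-(1-x)(1-y)$ and $|1-x|^2\le2\operatorname{Re}(1-x)$. The Cauchy–Schwarz inequality therefore gives
$$|\Psi_n(p+p',\theta+\theta')-\Psi_n(p,\theta)-\Psi_n(p',\theta')|\le2|\Psi_n(p,\theta)\Psi_n(p',\theta')|^{1/2}.\tag{9.4}$$

For a sequence of angles $\theta=(\theta_n)$, let $k_\theta$ be the weak limit of $e_{0,\theta_n}k^n$. If $k_0=0$, then $\int_0^tV^n\to t$ and the theorem holds with $k=0$. Assume $k_0\ne0$. Then $\Psi_n(p,0)$ has a finite positive limit for every $p>0$.

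Since $|\Psi_n(p,\theta)-\Psi_n(0,\theta)|\le\Psi_n(p,0)$, we have $k_\theta\ne0$ exactly when $\Psi_n(0,\theta_n)$ has a finite limit. By (9.4), these sequences form a group. Take its quotient by the sequences that are $o(1/n)$ modulo $2\pi$. The quotient contains the copy $\{(y/n):y\in\mathbb R\}$ of $\mathbb R$, which is divisible and hence a direct summand. Let $\Gamma$ be a complement.

Choose a representative $\theta(\chi)$ of each $\chi\in\Gamma$, with $\theta(0)=0$, and write $k_\chi$, $e_{p,\chi}$ and $e_\chi=e_{0,\chi}$ accordingly. Then $e_\chi e_{\chi'}-e_{\chi+\chi'}\to0$ locally uniformly, and $e_\chi\to0$ weakly for $\chi\ne0$. Bessel's inequality gives
$$\sum_\chi\|e^{-pt}k_\chi\|_{L^2}^2\le\lim\|e^{-pt}k^n\|_{L^2}^2.$$
Thus $\Gamma$ is countable. Let $\mathbb H$ be its compact dual group, and put $k(t,x)=\sum_\chi k_\chi(t)\overline{\chi(x)}$.

For $t'>0$ and $p>0$, the function $(y,\chi)\mapsto\lim\exp\{-t'\Psi_n(p,\theta_n(\chi)+y/n)\}$ is positive definite, being a limit of transforms of killed compound Poisson laws on $[0,\infty)$. It equals $\exp\{-t'/\hat k_\chi(p-\mathrm iy)\}$, where $\hat k_\chi$ is the Laplace transform, so it is analytic in $p-\mathrm iy$. By Bochner's theorem these functions are the Fourier–Laplace transforms of a convolution semigroup of subprobabilities on $[0,\infty)\times\mathbb H$. Integration over $t'$ identifies $k$ as its potential density.

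For a finite set $F\subset\Gamma$ put
$$\rho^n=k^n-\sum_{\chi\in F}k_\chi\bar e_\chi,$$
with each $k_\chi$ replaced by its averages over grid cells. Let $\epsilon_F=\lim\sup_\theta|\int e_{1,\theta}\rho^n|$, the limit in $n$ of the supremum over angles. Along any sequence of angles the integral tends either to $0$ or to $\hat k_\chi(1-\mathrm iy)$ with $\chi\notin F$. So $\epsilon_F\to0$ as $F\uparrow\Gamma$.

Only countably many limits are needed below, so we may return to an ordinary subsequence.

*Step 3: the energy lost in the limit.* For integers $p\ge2$ define
$$d(p,\chi)=\lim_n\int e_{p,\chi}(k^n)^2-\iint e^{-pt}\chi(x)k(t,x)^2\,dx\,dt.$$
Expanding $\rho^n$ shows that
$$d(p,\chi)=\lim_F\lim_n\int e_{p,\chi}k^n\rho^n=\lim_F\lim_n\int e_{p,\chi}(\rho^n)^2.\tag{9.5}$$
We claim that $d(p,\chi)=d(2,0)=:d$ for all $p\ge3$ and all $\chi$.

Give the circle the measure $n\,d\theta/2\pi$, so that $h\mapsto\int e_{0,\theta}h$ is an $L^2$ isometry on step functions. The transform of $h^n=(e_{1,0}-e_{p-1,\chi})k^n$ is
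$$\Psi_n(1,\theta)^{-1}-\Psi_n(p-1,\theta+\theta_n(\chi))^{-1}.$$
By (9.4) and $|\Psi_n(1,\theta)|\ge\Psi_n(1,0)$, its modulus is at most
$$C\,|\Psi_n(1,\theta)|^{-1/2}\,|\Psi_n(p-1,\theta+\theta_n(\chi))|^{-1}.$$
By Parseval's identity and Hölder's inequality, this is bounded in $L^{4/3}$. The transform of $e_{1,0}\rho^n$ is bounded in $L^2$, so its $L^4$ norm is at most $C\epsilon_F^{1/2}+o(1)$. Hence
$$\limsup_n\Big|\int(e_{2,0}-e_{p,\chi})k^n\rho^n\Big|\le C\epsilon_F^{1/2},$$
which proves the claim. Taking $p\ge p_0$ and $\chi=0$ shows that $0\le d\le c<1$.

*Step 4: identification of the limit.* Put $M_\chi^n=\int e_\chi\,dM^n$ and $Q_\chi^n(t)=\int_0^te_\chi(V^n)^2$. By (9.3), along a subsequence these processes and $G^n$ converge jointly to continuous processes. The limits $M_\chi$ and $G$ are martingales, and their bilinear brackets satisfy $\langle M_\chi,M_{\chi'}\rangle=Q_{\chi+\chi'}$. Also $\langle G,M_\chi\rangle=0$, since $Ez_1^3=0$.

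Define
$$V_\chi=\mathbf 1_{\{\chi=0\}}+k_\chi*dM_\chi,\qquad V(t,x)=\sum_\chi V_\chi(t)\overline{\chi(x)}.$$
The series converges in mean square. Fix an integer $p>p_0+2$. As in Lemma 7.1, $k_\chi*dM_\chi^n\Rightarrow k_\chi*dM_\chi$ in $L^2(e^{-pt}dt)$. Testing $e_\chi V^n=e_\chi+(e_\chi k^n)*dM_\chi^n$ against smooth functions shows that $e_\chi V^n\Rightarrow V_\chi$ in the weak topology of that space. In particular, $d\langle G\rangle_t=\int_{\mathbb H}V(t,x)\,dx\,dt$.

It remains to find $Q_\chi$. Let $Y^n=\rho^n*dM^n$ and
$$X^n=V^n-Y^n=1+\sum_{\chi\in F}\bar e_\chi\,(k_\chi*dM_\chi^n).$$
Since $(V^n)^2-(Y^n)^2=X^n(2V^n-X^n)$, the preceding convergences give, as $n\to\infty$ and then $F\uparrow\Gamma$,
$$\int e_{p,\chi}\big((V^n)^2-(Y^n)^2\big)\Rightarrow\iint e^{-pt}\chi(x)V(t,x)^2\,dx\,dt,\tag{9.6}$$
jointly with the $Q^n_\chi$.

Writing $\Delta_l$ for the $l$th increment of $M^n$, we have
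$$\int e_{p,\chi}(Y^n)^2=\sum_le_{p,\chi}(l/n)\Big(c_0\Delta_l^2+2\Delta_l\sum_{1\le j<l}c_j\Delta_{l-j}\Big),\tag{9.7}$$
where $c_j=\int e_{p,\chi}(t)\rho^n(t)\rho^n(t+j/n)\,dt$. Parseval's identity gives $n^{-1}\sum_je^{-2j/n}|c_j|^2\le C\epsilon_F^2+o(1)$.

Replace $\sigma_l^2$ by $\sigma_l^2\wedge K$ in each $\Delta_l$. By (9.3), this changes the left side of (9.7) and the diagonal sum by amounts that vanish in $L^1$ as $K\to\infty$, uniformly in $F$ and large $n$. The same is then true of the off-diagonal sum. After the replacement, that sum is a martingale with variance at most $CK^4(\epsilon_F^2+o(1))$. It is therefore negligible.

By (9.3) and the weak law for uniformly integrable martingale differences, the diagonal sum is $c_0\int e_{p,\chi}(V^n)^2+o_P(1)$. By (9.5), $c_0\to d$ in the iterated limit. Together with (9.6), this yields
$$(1-d)\int e^{-pt}\,dQ_\chi(t)=\iint e^{-pt}\chi(x)V(t,x)^2\,dx\,dt$$
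for all large integers $p$, which determines $Q_\chi$.

The $M_\chi$ are thus the Fourier coefficients of a continuous orthogonal martingale measure with intensity $(1-d)^{-1}V^2\,dx\,dt$. On an extension of the probability space, this measure equals $(1-d)^{-1/2}V\mathcal W$ for a white noise $\mathcal W$ [11]. Likewise, $G$ is the integral of $(\int_{\mathbb H}V\,dx)^{1/2}$ against a Brownian motion that is orthogonal to $\mathcal W$, and hence independent of it.

This proves (5.1) with kernel $(1-d)^{-1/2}k$, which is again a potential density, by a linear time change. (A variance correction of this form also occurs in [9].) □

PROOF FOR EXAMPLE 6.2. Let $S_l$ be a sum of $l$ independent variables uniform on $\{-N,\dots,N\}$. Then $\sum_jA_j^{*l}A_j^{*l'}=P(S_{l+l'}=(l-l')N^2)$. The law of $S_l$ is symmetric and log-concave, so
$$P(S_l\in N^2\mathbb Z)\le P(S_l=0)+N^{-2}\le C/(N\sqrt l)+N^{-2}.$$
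Summing over $l\le4hN^2$ gives $\sum_{1\le j\le hn}r_j^2\le C\sqrt h$ for $h\le1$. With (9.2), this shows that $\sup_n\sum_jv_je^{-pj/n}\to0$ as $p\to\infty$. So the moment assumption of Theorem 5.1 holds, and $d=0$.

Next,
$$\Psi_n(0,\theta)=s^{-1}N^2\big(1-e^{\mathrm iN^2\theta}Ee^{\mathrm i\theta S_1}\big).$$
For $|\theta|\le\pi$, boundedness requires $1-|Ee^{\mathrm i\theta S_1}|=O(N^{-2})$, that is, $\theta=O(N^{-2})$. It then holds exactly when $\theta=2\pi\chi/N^2+O(1/n)$ with $\chi$ a bounded integer. We may thus take $\Gamma=\mathbb Z$, and Taylor expansion gives
$$\Psi_n(p,2\pi\chi/N^2)\to s^{-1}\big(p+(2\pi\chi)^2/6\big).$$
Hence $k_\chi(t)=se^{-(2\pi\chi)^2t/6}$, and $k$ is $s$ times the heat kernel of $\frac16\partial_x^2$ on $\mathbb R/\mathbb Z$. Equation (5.1) has a unique solution, by the contraction argument of Proposition 7.2. All limit points of $G^n$ therefore coincide. □
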